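\documentclass[letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{charter}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[numbers]{natbib}

\newcommand{\layer}[1]{\mathsf{layer}[#1]}
\newcommand{\prevkey}[1]{\mathsf{prev}[#1]}
\newcommand{\nextkey}[1]{\mathsf{next}[#1]}
\newcommand{\jump}[1]{\mathsf{jump}[#1]}

\newcommand{\Balance}[1]{\textsc{Balance}(#1)}
\newcommand{\Lift}[1]{\textsc{Lift}(#1)}
\newcommand{\Sink}[1]{\textsc{Sink}(#1)}
\newcommand{\SetLayer}[1]{\textsc{SetLayer}(#1)}
\newcommand{\Search}[1]{\textsc{Search}(#1)}
\newcommand{\Insert}[1]{\textsc{Insert}(#1)}
\newcommand{\Delete}[1]{\textsc{Delete}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Working-Set Trees by Lifting and Sinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
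A dictionary has the \emph{working-set property} if the time to find a key is logarithmic in the number of distinct keys accessed since that key was last used. Bose, Dou\"ieb, Dujmovi\'c and Howat [Algorithmica, 2012] proved that a binary search tree can have this property in the worst case, while supporting insertions and deletions in logarithmic worst-case time. We give a simpler proof of their theorem. The layer of a key is determined by its position in a single move-to-front list, and every change of layer is made in the same way: lift the key to the root, rewrite its layer, and let it sink. One balancing rule suffices, and the proof uses no outside result.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a set of keys from a totally ordered universe, subject to searches, insertions and deletions, and let $n$ be its current size. A key is \emph{accessed} when it is searched for or inserted. The \emph{working-set number} $w_i(x)$ counts the distinct keys accessed between the last access to $x$ and time $i$; it is $n$ if $x$ is absent or has never been accessed. The \emph{working-set property} asks that a search for $x$ at time $i$ take time $O(\lg w_i(x))$.\footnote{We write $\lg x$ for $\log_2(x+2)$.}

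Splay trees have this property in the amortized sense \cite{splay}. The working-set structure \cite{iacono,unified} has it in the worst case, but consists of several trees and queues. \citet{layered} obtained the worst-case bound in a single binary search tree, the \emph{layered working-set tree}.

A second route goes through the biased search trees of \citet{biased}. \citet{cao} recently used these to attain the unified bound. They keep recently searched blocks of keys at doubly exponential scales, and their bound for an individual search in a fixed set also implies the worst-case working-set bound. In that approach, the restructuring rests on the worst-case split and join algorithms for biased search trees.

\paragraph{Our Results.} We reprove the main theorem of \citet{layered}, with the same bounds and in the same model: a search takes worst-case time $O(\lg w_i(x))$, and an insertion or deletion takes worst-case time $O(\lg n)$. The argument is simpler in two respects. First, one operation moves a key from any layer to any other by way of the root. It is built from a single balancing rule, which we analyze in full; we need neither biased search trees nor the insertion and deletion algorithms of a balanced tree. Second, recency is kept apart from restructuring. There is one list rather than a queue per layer, moving a key between layers does not affect the list, and the working-set property is read directly from the invariant.

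The ingredients are known. Layers of doubly exponential size come from the working-set structure. Stacking them in one tree, and storing keys in place of list pointers, are ideas of \citet{layered}. The balancing rule is the classical join of AVL trees \cite[Section 6.2.3]{knuth}. Splitting by repeated joins, and concatenating by splitting off an extreme key, are standard; see \citet{join}. Marking fixed positions in a move-to-front list is familiar from cache simulation \cite{stack}. Our contribution is the way these pieces are combined.

\paragraph{Organization.} Section~\ref{sec:earlier} recalls the earlier tree for comparison. Section~\ref{sec:main} contains the new tree and the entire proof. Section~\ref{sec:conclusion} closes with two questions.

\subsection{The Layered Working-Set Tree}
\label{sec:earlier}

The tree of \citet{layered} has $2^{2^j}$ keys in its $j$-th layer (the last may have fewer), and layer numbers never decrease along a downward path. Each layer is a forest of red-black trees and has its own queue, whose two ends are linked to the ends of the next queue.

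A key crosses one layer boundary at a time. To move up, it is split out of its red-black tree, and the tree above is repaired as after an insertion. To move down, it is replaced by its successor and reattached as a leaf, its old tree is repaired as after a deletion, and the two trees below it are joined. Either move also updates two queues and the links into them, with separate cases for the ends of a queue. The four red-black subroutines are taken from textbooks. We retain the layers and replace these procedures.

\section{The Binary Search Tree}
\label{sec:main}

We first show how to change the layer of a key, and then use this operation to keep the layers in step with a move-to-front list.

\subsection{Model}
\label{sec:model}

We use the model of \citet{wilber}, in the form adopted by \citet{layered}. A node holds its key, pointers to its parent and children, and a constant number of \emph{fields}. A field contains a key or an integer of $O(\lg n)$ bits, never a pointer. An operation controls one pointer, which starts at the root and moves along edges, and it may modify only the nodes that this pointer reaches. We charge for every step of the pointer and for all computation. Apart from attaching or detaching a leaf, we change the shape of the tree only by rotations.

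\subsection{Tree Decomposition}
\label{sec:decomposition}

Every node $v$ of our tree $T$ stores an integer $\layer{v}\ge 0$. Write $(A,v,B)$ for the tree with root $v$ and subtrees $A$ and $B$. If a tree $U$ has no node in a layer less than $j$, its \emph{$j$-height} $h_j(U)$ is the largest number of layer-$j$ nodes on a downward path from its root. The empty tree has $j$-height $0$.

The empty tree is \emph{valid}. A tree $(A,v,B)$ with $\layer{v}=j$ is \emph{valid} if $A$ and $B$ are valid, neither has a node in a layer less than $j$, and $|h_j(A)-h_j(B)|\le 1$. This is the AVL condition, with the deeper layers ignored. The root $v$ of such a tree stores its $j$-height. Hence any $j$-height of a valid tree can be read at the root: it is the stored value if the root is in layer $j$, and $0$ otherwise.

Let $P_j=2^{2^j-1}$, so that $P_0,P_1,P_2,\ldots=1,2,8,\ldots$. Lemmas~\ref{lemma:depth}--\ref{lemma:sink} assume that
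\begin{equation}
\label{eq:size}
\text{layer $j$ contains at most $P_{j+1}$ nodes, for every $j$.}
\end{equation}
We check in Theorem~\ref{theorem:main} that this holds at all times.

\begin{lemma}
\label{lemma:depth}
A valid tree has $j$-height at most $2^{j+2}$, and a node of layer $j$ in a valid tree has depth $O(2^j)$.
\end{lemma}
\begin{proof}
A valid tree of $j$-height at least $2s+1$ has at least $2^s$ nodes in layer $j$. This is clear for $s=0$, and follows by induction for $s\ge1$ because both subtrees have $j$-height at least $2s-1$. For $s=2^{j+1}$ we have $2^s>P_{j+1}$, so (\ref{eq:size}) gives the first claim. The path to a node of layer $j$ meets only layers $0,\ldots,j$, in this order, so it has at most $\sum_{a\le j}2^{a+2}=O(2^j)$ nodes.
\end{proof}

The keys also form a doubly linked list, with the most recently accessed key first. The fields $\prevkey{v}$ and $\nextkey{v}$ hold the \emph{keys} of the neighbours of $v$ in the list. The value $n$ and the first and last keys are stored at the root, and are handed on when the root changes. The key at position $P_j$ of the list is called the \emph{leader} $f_j$. Between operations, the following invariants hold.
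\begin{enumerate}
\item[(I1)] $T$ is valid.
\item[(I2)] The keys at positions $r$ with $P_j\le r<P_{j+1}$ form layer $j$.
\item[(I3)] The field $\jump{f_j}$ holds the key $f_{j+1}$, whenever both leaders exist.
\end{enumerate}
To follow a link, we return to the root and perform an ordinary search for the stored key. By Lemma~\ref{lemma:depth}, the round trip to a key of layer $j$ costs $O(2^j)$. In particular, we can visit $f_0,\ldots,f_k$ in total time $O(2^k)$.

\subsection{Intra-Layer Operations}
\label{sec:intra}

Only one operation is needed within a layer.

\paragraph{$\Balance{v}$} This operation applies to a subtree $(L,v,R)$ in which $L$ and $R$ are valid and have no node in a layer less than $j=\layer{v}$. Write $h$ for $h_j$. If $|h(L)-h(R)|\le1$, the shape is left alone. Otherwise suppose, by symmetry, that $h(L)\ge h(R)+2$, and let $L=(A,c,B)$. Rotate $c$ above $v$ and call $\Balance{v}$, which turns $(B,v,R)$ into a tree $Z$ and leaves $(A,c,Z)$. If now $h(Z)=h(A)+2$, let $Z=(Z_1,z,Z_2)$. Rotate $z$ up once if $h(Z_2)\ge h(Z_1)$, and otherwise rotate the root of $Z_1$ up twice. In all cases, recompute the stored heights of $v$ or of the rotated nodes, bottom-up.

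\begin{lemma}
\label{lemma:balance}
Let $m=\max\{h(L),h(R)\}$. Then $\Balance{v}$ produces a valid tree of $j$-height $m$ or $m+1$, in time $O(1+|h(L)-h(R)|)$.
\end{lemma}
\begin{proof}
We use induction on $|h(L)-h(R)|$; the claim is clear when this is at most $1$. Otherwise $h(A),h(B)\in\{m-2,m-1\}$, so $h(R)\le h(B)<h(L)$. The recursive call therefore has a smaller difference, which gives the time bound. It returns a valid tree $Z$ with $h(Z)\in\{h(B),h(B)+1\}$, so $-1\le h(Z)-h(A)\le2$. If $h(Z)-h(A)\le1$, then $(A,c,Z)$ is valid and has height $m$ or $m+1$.

In the remaining case, $h(A)=m-2$ and $h(Z)=m$. A single rotation gives $((A,c,Z_1),z,Z_2)$, where $h(Z_1)\in\{m-2,m-1\}$ and $h(Z_2)=m-1$. A double rotation gives $((A,c,Y_1),y,(Y_2,z,Z_2))$, where $Z_1=(Y_1,y,Y_2)$, $h(Y_1),h(Y_2)\in\{m-3,m-2\}$ and $h(Z_2)=m-2$. The nodes $c$, $z$ and $y$ were roots of trees of positive $j$-height, so they lie in layer $j$. Both results are thus valid and have height $m$ or $m+1$.
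\end{proof}

\subsection{Inter-Layer Operations}
\label{sec:inter}

The next two operations pass through any number of layers. Neither changes the layer of any node.

\paragraph{$\Lift{x}$} This operation applies to a node $x$ of a valid subtree $U$. Until $x$ is the root of this subtree, rotate $x$ above its parent $u$ and call $\Balance{u}$.

\begin{lemma}
\label{lemma:lift}
If $x$ is in layer $k$, then $\Lift{x}$ takes time $O(2^k)$ and leaves $x$ with two valid subtrees.
\end{lemma}
\begin{proof}
Let $x=u_0,u_1,\ldots,u_d$ be the path from $x$ to the root of $U$, and let $U_s$ be the original subtree rooted at $u_s$. We claim that after $s$ steps, both subtrees of $x$ are valid and have $j$-height at most $h_j(U_s)$, where $j=\layer{u_s}$. This holds for $s=0$.

Consider step $s\ge1$, with $j=\layer{u_s}$. Before this step, both subtrees of $x$ have $j$-height at most $h_j(U_{s-1})$. This is the induction hypothesis if $u_{s-1}$ is in layer $j$; if not, all three heights are $0$. After the rotation, $u_s$ has its original subtree $A$ off the path, together with one former subtree $Z$ of $x$. Their nodes come from $U_s$, so none is in a layer less than $j$. By Lemma~\ref{lemma:balance}, $\Balance{u_s}$ produces a valid tree $Z'$ with
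\[
\max\{h_j(A),h_j(Z)\}\le h_j(Z')\le 1+\max\{h_j(A),h_j(U_{s-1})\}=h_j(U_s).
\]
The other subtree of $x$ is unchanged, and the claim follows.

Since $U_s$ was valid, $h_j(Z)\le h_j(U_{s-1})\le h_j(A)+1$. Together with $h_j(A)\le h_j(Z')$, this shows that the step costs $O(1+h_j(Z')-h_j(Z))$. Among the steps that put a node of layer $j$ on a given side of $x$, the tree $Z'$ of each is the tree $Z$ of the next. Their height differences therefore telescope to at most $2^{j+2}$. The total time is $O(d+\sum_{j\le k}2^j)$, which is $O(2^k)$ by Lemma~\ref{lemma:depth}.
\end{proof}

\paragraph{$\Sink{x}$} This operation applies to any subtree $(L,x,R)$ in which $L$ and $R$ are valid. If no child of $x$ is in a layer less than $\layer{x}$, call $\Balance{x}$ and stop. Otherwise, let $j$ be the least layer of a child of $x$, and suppose by symmetry that the left child is in layer $j$. Find the largest key $p$ of layer $j$ in $L$, by following right children for as long as they are in layer $j$. Call $\Lift{p}$ within $L$, and rotate $p$ above $x$:
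\[
(L,x,R)\ \longrightarrow\ ((L',p,G),x,R)\ \longrightarrow\ (L',p,(G,x,R)).
\]
Then call $\Sink{x}$, followed by $\Balance{p}$.

\begin{lemma}
\label{lemma:sink}
If $x$ is in layer $k$, then $\Sink{x}$ produces a valid tree in time $O(2^k)$.
\end{lemma}
\begin{proof}
If the operation stops at once, Lemmas~\ref{lemma:depth} and~\ref{lemma:balance} give the claim. Otherwise, $L'$ and $G$ are valid by Lemma~\ref{lemma:lift}. By induction on the size of the subtree, the recursive call makes $(G,x,R)$ valid. No node of $(L,x,R)$ is in a layer less than $j$, so $\Balance{p}$ applies and makes the whole subtree valid.

Apart from the recursive call, this round costs $O(2^j)$ by Lemmas~\ref{lemma:depth}--\ref{lemma:lift}. By the choice of $p$, the tree $G$ has no node in layer $j$, and later rounds only remove nodes from the subtrees of $x$. Each $j<k$ thus occurs in at most two rounds, one for each side of $x$. Including the call to $\Balance{x}$, the total time is $O(\sum_{j\le k}2^j)=O(2^k)$.
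\end{proof}

\paragraph{$\SetLayer{x,k}$} Find $x$, call $\Lift{x}$ within $T$, set $\layer{x}=k$, and call $\Sink{x}$. If $T$ was valid and $x$ was in layer $j$, then by Lemmas~\ref{lemma:lift} and~\ref{lemma:sink} this takes time $O(2^j+2^k)$ and leaves $T$ valid.

\subsection{Tree Operations}
\label{sec:tree}

Each operation changes the list and calls \textsc{SetLayer} for the keys that cross a boundary. Below, $t$ is the layer of the last key in the list, and $f_j$ denotes a leader before the change.

\paragraph{$\Search{x}$} Find $x$ by an ordinary search, and stop if it is absent. Let $k=\layer{x}$. Visit $f_0,\ldots,f_k$ to obtain the keys
\[
g_0=x,\qquad g_j=\prevkey{f_j}\quad(1\le j\le k),\qquad g_{k+1}=\jump{f_k}.
\]
For $0\le j\le k$, call $\SetLayer{g_j,j}$ and set $\jump{g_j}=g_{j+1}$. Move $x$ to the front of the list.

\paragraph{$\Insert{x}$} Here $x$ is not in the tree, and we take $t=-1$ if the tree is empty. Attach $x$ as a leaf in layer $t+1$, and append it to the list. Call $\SetLayer{x,k}$, where $k\le t+1$ is the layer that (I2) prescribes for its position. If this position is $P_k$ and $k\ge1$, set $\jump{f_{k-1}}=x$. Finally, call $\Search{x}$.

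\paragraph{$\Delete{x}$} Here $x$ is in the tree. First call $\Search{x}$, so that $x$ becomes $f_0$. Visit the leaders $f_0,\ldots,f_t$ of the resulting list to obtain the keys $g_j=\nextkey{f_j}$; the last of these may not exist. For $1\le j\le t$, call $\SetLayer{f_j,j-1}$ and set $\jump{g_{j-1}}=g_j$. Call $\SetLayer{x,t+1}$, remove $x$ from the list, and detach it from the tree.\footnote{A constant number of working variables suffices throughout. The recursions return along parent pointers. In \textsc{Search} and \textsc{Delete}, first copy the $\mathsf{jump}$ field of each visited leader into a spare field. Since the list is changed last, the keys $f_j$ and $g_j$ can then be produced one at a time.}

\begin{theorem}
\label{theorem:main}
In the tree above, a search for $x$ at time $i$ takes worst-case time $O(\lg w_i(x))$, and every insertion and deletion takes worst-case time $O(\lg n)$.
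\end{theorem}
\begin{proof}
We first check the invariants, which hold for the empty tree. Suppose a search finds $x$ at position $r$, so that $P_k\le r<P_{k+1}$. Moving $x$ to the front increases the positions $1,\ldots,r-1$ by one and leaves those after $r$ unchanged. Hence $g_0,\ldots,g_k$ are the new leaders of layers $0,\ldots,k$, the later leaders stay the same, and no other key needs a new layer. So (I2) and (I3) are restored.

In an insertion, the new leaf is in a deeper layer than every other node, so attaching it keeps $T$ valid. No other key changes position, and the invariants hold when \textsc{Search} is called.

In a deletion, removing the first key decreases every other position by one. Hence the $g_j$ are the new leaders, and only $f_1,\ldots,f_t$ need a new layer. Once $x$ is alone in layer $t+1$ of a valid tree, it is a leaf, and detaching it keeps $T$ valid.

Under (I2), layer $j$ has fewer than $P_{j+1}$ nodes. Between two consecutive moments at which the invariants hold, at most one node enters each layer. Thus (\ref{eq:size}) holds at all times, and every call to \textsc{SetLayer} preserves (I1).

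We now bound the time. A successful search spends $O(2^k)$ on $x$, and $O(2^j)$ on $f_j$ and $g_j$ for each $j\le k$; the key $g_{k+1}$ is only copied. Moving $x$ in the list also visits $f_0$ and the two neighbours of $x$, which are in layers at most $k+1$. The total is $O(2^k)$, and $P_k\le r$ gives $2^k\le1+\log_2r$. Every key ahead of $x$ in the list was accessed after the last access to $x$, so $r\le w_i(x)+1$. The search therefore takes time $O(\lg w_i(x))$.

An unsuccessful search, an insertion and a deletion each spend $O(2^j)$ for every layer $j\le t+1$. Since $P_t\le n$, the total is $O(\lg n)$. For an unsuccessful search this is $O(\lg w_i(x))$, because $w_i(x)=n$.
\end{proof}

The proof bounds a successful search by $O(\lg r)$, so keys that have been deleted do not count against it. If one prefers not to count insertions as accesses, so that a key has working-set number $n$ until it is first searched for, the theorem remains true with the last step of \textsc{Insert} omitted.

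\section{Conclusion and Open Problems}
\label{sec:conclusion}

The worst-case working-set property can be obtained from one move-to-front list and one balancing rule. Sending a key through the root costs no more, asymptotically, than finding it in the deeper of its old and new layers, and it makes separate procedures for promotion and demotion unnecessary.

Our analysis allows $O(\lg w_i(x))$ rotations per search, so it does not answer the question of \citet{layered} whether $O(\lg\lg w_i(x))$ rotations suffice. Also, our tree, like theirs, stores copies of keys in its fields. Is there an equally simple tree that meets the same bounds with only a constant number of extra bits per node?

\end{document}
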